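\documentclass{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bal}{{\boldsymbol\alpha}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}

\title{A series test for the existence of minimax sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
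\subjclass[2020]{37B10, 11J70, 11K55, 60J10}

\begin{document}

\begin{abstract}
Consider the maximal sequences in $k$ letters whose letters occur with
prescribed proportions~$\bal$. Boyland, de Carvalho and Hall showed that
one of them is lexicographically least exactly when a certain simplex,
consisting of the vectors with the same continued fraction itinerary
as~$\bal$, is a point. We determine the dimension of this simplex, for
every~$k$ and every itinerary, in terms of the convergence of explicit
series with non-negative terms. We deduce sharp polynomial growth
thresholds, and show that for $k\ge3$ the set of~$\bal$ for which there
is no least sequence has Hausdorff dimension $k-1-1/k$.
\end{abstract}

\maketitle

\section{Introduction}

An orbit belongs to a beta-shift when its supremum, in the lexicographic
order, does not exceed a given sequence. To find where in the family of
beta-shifts a given vector of letter frequencies first appears, one must
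therefore minimise this supremum over all orbits with those frequencies.
This paper determines when the minimum is attained. We begin with an
informal account of the results, and then compare them with earlier work.

A sequence in the letters $1,\ldots,k$ is \emph{maximal} if none of its
shifts is greater than it. Given a probability vector~$\bal$,
let~$\cM(\bal)$ be the set of maximal sequences in which each letter~$i$
has asymptotic proportion~$\alpha_i$. A least element of $\cM(\bal)$ is
called the \emph{$\bal$-minimax} sequence. Boyland, de Carvalho and
Hall~\cite{lex} computed $\inf\cM(\bal)$ from the itinerary
$\bn=(n_r)_{r\ge0}$ of~$\bal$ under a multi-dimensional continued
fraction map. They proved that the vectors with itinerary~$\bn$ form a
simplex of some dimension $d(\bn)\le k-2$, and that the minimax exists if
and only if $d(\bn)=0$. In that case $\bal$ is called \emph{regular}, and
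otherwise \emph{exceptional}.

It remains to decide which itineraries have $d(\bn)=0$ when $k\ge3$.
Theorem~27 of~\cite{lex} gives $d(\bn)=0$ when the entries are positive
and $O(r^2)$, and $d(\bn)=k-2$ when
$n_r\ge2^{r+2}\prod_{i<r}(n_i+2)$ for all $r\ge1$. A characterisation is
left there as an open problem. We prove the following.

\bigskip

\noindent\textsc{Theorem~\ref{thm:main}. (The series test)}\,\,
\emph{For each $1\le j\le k-2$ there is an explicit series $T_j(\bn)$,
with non-negative terms, which converges if and only if $d(\bn)\ge j$. In
particular, the $\bal$-minimax exists if and only if $T_1(\bn)$
diverges.}

\bigskip

There is no hypothesis on the itinerary. For three letters the test says
that the minimax exists if and only if
\begin{equation}\label{eq:k3}
\sum_{r\ge0}\,
\frac{(n_{r-1}+1)(n_{r-3}+1)(n_{r-5}+1)\cdots}
     {(n_r+1)(n_{r-2}+1)(n_{r-4}+1)\cdots}=\infty,
\end{equation}
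where the products run over non-negative indices. For four letters $T_1$
is a double series. In general its terms are indexed by a position~$r$
and a word in a regular language which depends only on~$k$.

\bigskip

\noindent\textsc{Theorem~\ref{thm:growth}. (Growth thresholds)}\,\,
\emph{If $n_r=O(r^{j+1})$, where $1\le j\le k-2$, then $d(\bn)<j$. The
itinerary $n_r=\lfloor r^p\rfloor$ has $d(\bn)=0$ for $0<p\le k-1$, and
$d(\bn)=k-2$ for $p>k-1$.}

\bigskip

\noindent\textsc{Theorem~\ref{thm:dimension}. (Size of the exceptional
set)}\,\, \emph{The exceptional vectors form a set of Hausdorff dimension
$k-1-1/k$. So do the vectors with $d(\bn)=j$ and $n_r=O(r^p)$, for each
$1\le j\le k-2$ and each $p>j+1$.}

\bigskip

Thus the minimax exists for Lebesgue almost every~$\bal$, and the
exponent $j+1$ of Theorem~\ref{thm:growth} cannot be increased for
any~$j$ or~$k$.

These results have other dynamical interpretations. The orbit closure of
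$\inf\cM(\bal)$ is uniquely ergodic exactly when $\bal$ is regular
\cite[Remarks~25]{lex}, and these subshifts code the infinite type
interval translation mappings of Bruin and Troubetzkoy~\cite{BT} and
Bruin~\cite{Bruin}. Theorem~\ref{thm:main} therefore decides their unique
ergodicity. The distinction between regular and exceptional itineraries
also governs the irrational extreme points of the digit frequency sets
and torus rotation sets studied in~\cite{beta,torus}.

The closest earlier results known to us are sufficient conditions. For
$k=3$, Theorems~11 and~12 of~\cite{BT} (restated in
\cite[Remarks~29]{lex}) give two conditions which imply regularity, and
show that $\bal$ is exceptional if $n_{r+1}\ge\lambda n_r>0$ for some
$\lambda>1$ and all large~$r$. That $n_r=r^3$ should be exceptional when
$k=3$ is suggested in~\cite{lex} on numerical evidence, and is a case of
Theorem~\ref{thm:growth}. Conditions for the existence of several ergodic
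measures with general~$k$ are given in~\cite{Bruin}. More recent work
concerns typical itineraries: see Hubert and Skripchenko~\cite{HS}, who
obtain unique ergodicity from the recurrence of particular blocks, and
the references there.

There are also analogues for other algorithms. Condition~\eqref{eq:k3} is
modelled on the Seidel--Stern theorem, by which a continued fraction with
positive real partial quotients converges if and only if their sum
diverges~\cite[Theorem~10]{Khinchin}. Assaf et al.~\cite{triangle}
characterised the convergence of Garrity's two-dimensional triangle
algorithm by the vanishing of an infinite product.
Theorem~\ref{thm:dimension} can be compared with the theorem of
Good~\cite{Good} that the numbers whose partial quotients tend to
infinity have dimension~$1/2$, and with the computation by Chaika and
Masur~\cite{CM} of the dimension of the non-uniquely ergodic interval
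exchanges.

The theorems are stated precisely in Section~\ref{sec:defs}. In
Section~\ref{sec:prelim} we show that, for an exceptional itinerary, the
continued fraction matrices can be replaced by stochastic matrices with
only one non-deterministic column. These are averages of two self-maps of
a finite set, and random compositions of the two maps are studied in
Section~\ref{sec:random}. The series test follows in
Section~\ref{sec:main}. Sections~\ref{sec:growth} and~\ref{sec:dimension}
treat growth conditions and Hausdorff dimension.

\section{Definitions, notation, and statement of results}
\label{sec:defs}

Fix $k\ge3$, and write $m=k-1$ throughout. We take $0\in\N$, denote
standard basis vectors by~$e_i$, and use $\|\cdot\|$ for the $\ell^1$
norm and its operator norm. A \emph{class} is a residue class modulo~$m$.
The notation $f_r\asymp g_r$ means that $f_r/g_r$ is bounded away from
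$0$ and~$\infty$.

Let $\oD$ be the simplex of probability vectors in~$\R^k$, and
$\Delta=\{\bal\in\oD:\alpha_k>0\}$. For $n\in\N$ define a matrix $A(n)$,
of determinant $\pm1$, by
\[
A(n)e_i=e_{i+1}\quad(i<m),\qquad A(n)e_m=(n+1)e_1+e_k,\qquad
A(n)e_k=ne_1+e_k.
\]
Its inverse is given by
\begin{equation}\label{eq:inverse}
A(n)^{-1}x=\bigl(x_2,\ldots,x_m,\;x_1-nx_k,\;(n+1)x_k-x_1\bigr).
\end{equation}
The continued fraction map $K\colon\Delta\to\Delta$ sends $\bal$ to the
normalisation of $A(n)^{-1}\bal$, where
$n=\lfloor\alpha_1/\alpha_k\rfloor$. The \emph{itinerary}
$\Phi(\bal)\in\N^\N$ lists the successive values of~$n$ along the
$K$-orbit of~$\bal$.

Given $\bn\in\N^\N$, put $G_r=A(n_0)\cdots A(n_{r-1})$, with $G_0$ the
identity. Let $\widehat G_r$ be obtained from $G_r$ by dividing each
column by its norm. The simplices $D_r=\widehat G_r\oD$ decrease
with~$r$. The one result which we need from~\cite{lex} is Theorem~24 of
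that paper, together with the description of $\Phi^{-1}(\bn)$ in its
proof (see also~\cite[Section~2.2]{beta}).

\bigskip

\noindent\textsc{Theorem (Boyland, de Carvalho and Hall).}\,\,
\emph{For every $\bn\in\N^\N$, the set $\Phi^{-1}(\bn)=\bigcap_rD_r$ is a
non-empty simplex, of dimension $d(\bn)\le k-2$. If
$\bal\in\Phi^{-1}(\bn)$, then $\cM(\bal)$ has a least element if and only
if $d(\bn)=0$.}

\bigskip

The series $T_j(\bn)$ have two ingredients. The first is the sequence of
\emph{denominators} $L_r$ of~$\bn$, defined by $L_{-m-1}=0$,
$L_{-m}=\cdots=L_{-1}=1$, and
\begin{equation}\label{eq:L}
L_r=L_{r-1}+(n_r+1)L_{r-m}-L_{r-m-1}\qquad(r\ge0).
\end{equation}
By induction this sequence is non-decreasing, so that
\[
\eps_r=L_{r-1}/L_r\in(0,1]\qquad(r\ge0).
\]

The second ingredient does not depend on~$\bn$. Define self-maps $\la$
and $\lb$ of the set $\{1,\ldots,m\}$ of \emph{states} by
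\[
\la(i)=\lb(i)=i+1\quad(i<m),\qquad \la(m)=m,\qquad \lb(m)=1.
\]
Thus $\la^m$ is constant and $\lb^m$ is the identity. The \emph{rank} of
a word $W=W_0\ldots W_\ell$ in the letters $\la$ and~$\lb$ is the
cardinality of the image of $W_0\circ\cdots\circ W_\ell$. A subword, by
which we mean a block of consecutive letters, has rank at least that of
the whole word. For $1\le j\le k-2$, let $\cF_j$ be the set of words of
rank at most~$j$ all of whose proper subwords have rank greater than~$j$.
Set
\[
T_j(\bn)=\sum_{W\in\cF_j}\ \sum_{r\ge0}\ \
\prod_{i\,:\,W_i=\la}\eps_{r+i}\prod_{i\,:\,W_i=\lb}(1-\eps_{r+i}).
\]

\bigskip

\noindent\textsc{Theorem~\ref{thm:main}.}\,\, \emph{Let $\bn\in\N^\N$ and
$1\le j\le k-2$. Then $d(\bn)\ge j$ if and only if $T_j(\bn)<\infty$. In
particular, $\cM(\bal)$ has a least element if and only if
$T_1(\Phi(\bal))=\infty$.}

\bigskip

The set $\cF_j$ is a regular language, since membership depends only on
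the ranks of $W$ and of its two longest proper subwords. In the
terminology of synchronising automata~\cite{AGV}, $\cF_1$ consists of the
minimal reset words. We write out $T_{k-2}$ and $T_{k-3}$ in
Corollary~\ref{cor:explicit}. In the first of these the denominators can
be replaced by the products
\[
P_r=\prod_{\substack{0\le t\le r\\ t\equiv r \bmod m}}(n_t+1)
\qquad(P_r=1\text{ for }r<0),
\]
and we write $\theta_r=P_{r-1}/P_r$.

\bigskip

\noindent\textsc{Theorem~\ref{thm:growth}.}\,\, {\itshape Let
$\bn\in\N^\N$.
\begin{enumerate}[a)]
\item If $1\le j\le k-2$ and
$\sum_r(1+n_r+\cdots+n_{r+k-2})^{-1/(j+1)}=\infty$, then $d(\bn)<j$.
\item If $\theta_{r+1}\asymp\theta_r$, then $d(\bn)=0$ or $d(\bn)=k-2$
according as $\sum_r(n_r+1)^{-1/(k-1)}$ diverges or converges.
\item If $n_r=\lfloor r^p\rfloor$, then $d(\bn)=0$ for $0<p\le k-1$, and
$d(\bn)=k-2$ for $p>k-1$.
\end{enumerate}}

\bigskip

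\noindent\textsc{Theorem~\ref{thm:dimension}.}\,\, \emph{The set of
exceptional $\bal\in\Delta$ has Hausdorff dimension $k-1-1/k$. For every
$1\le j\le k-2$ and $p>j+1$, the same is true of the set of $\bal$ whose
itinerary satisfies $d(\bn)=j$ and $0<n_r=O(r^p)$.}

\section{Preliminaries}
\label{sec:prelim}

The aim of this section is Lemma~\ref{lem:reduce}, which expresses
$d(\bn)$ in terms of the numbers $\eps_r$ alone.

Fix~$\bn$. The columns of $G_r$ are $u_{r-m},\ldots,u_{r-1},v_{r-1}$,
where $u_{-m},\ldots,u_{-1},v_{-1}$ is the standard basis and
\begin{equation}\label{eq:uv}
v_r=v_{r-1}+n_ru_{r-m},\qquad u_r=v_r+u_{r-m}\qquad(r\ge0).
\end{equation}
Taking norms and comparing with~\eqref{eq:L} gives $\|u_r\|=L_r$. Write
$M_r=\|v_r\|$ and $\delta_r=L_{r-m}/L_r$ for $r\ge-1$. Then
\begin{equation}\label{eq:LM}
M_r=(1-\delta_r)L_r\quad(r\ge-1),\qquad
L_r=M_{r-1}+(n_r+1)L_{r-m}\quad(r\ge0).
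\end{equation}
Equations \eqref{eq:L} and~\eqref{eq:LM} give
\begin{equation}\label{eq:delta}
1-\eps_r\le(n_r+1)\,\delta_r<1\qquad(r\ge0).
\end{equation}

We start with a contraction argument of Doeblin's type.

\begin{lemma}\label{lem:doeblin}
If $d(\bn)\ge1$ then $\sum_r\delta_r<\infty$.
\end{lemma}

\begin{proof}
Let $r\ge0$. By~\eqref{eq:uv}, each column of $G_{r+m}$ is the sum of
$v_r$ and a non-negative combination of columns of~$G_r$, and it has norm
at most $L_{r+m}$. Put $c_r=M_r/L_{r+m}=(1-\delta_r)\delta_{r+m}$. Since
$D_r$ is convex and contains $v_r/M_r$, we have
\[
D_{r+m}\subset c_r\,v_r/M_r+(1-c_r)D_r,
\]
so that $\diam D_{r+m}\le(1-c_r)\diam D_r$. The diameters are bounded
away from zero, and hence $\sum c_r<\infty$.

Choose $R$ with $c_r\le1/4$ for all $r\ge R$, and consider the indices
$r\ge R$ in a single class. If $\delta_r>1/2$ for all of them, then
$1-\delta_r\le2c_r$ for all of them, so that their product
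$\prod\delta_r$ is positive. This product telescopes, so $L_r$ is bounded
along the class, contradicting $L_r\ge L_{r-m}+1$. Therefore
$\delta_r\le1/2$ for some such~$r$. Then $\delta_{r+m}\le2c_r\le1/2$, and
by induction this inequality holds for all later $r$ in the class. Hence
$\sum\delta_r$ converges along each class.
\end{proof}

A matrix is \emph{stochastic} if its columns are probability vectors.
Given a sequence $\bQ=(Q_r)_{r\ge0}$ of square stochastic matrices of the
same size, write $Q_{s,r}=Q_s\cdots Q_{r-1}$. Let $V(\bQ)$ be the vector
space of bounded sequences $x=(x_r)_{r\ge0}$ of vectors which satisfy
$x_r=Q_rx_{r+1}$ for all~$r$. The next lemma is standard.

\begin{lemma}\label{lem:V}\mbox{}
\begin{enumerate}[a)]
\item $V(\bQ)$ is spanned by its non-negative elements.
\item If $\bQ'$ is another such sequence and
$\sum_r\|Q_r-Q_r'\|<\infty$, then $\dim V(\bQ)=\dim V(\bQ')$.
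\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in V(\bQ)$. For a), we have $|x_t|\le Q_t|x_{t+1}|$ componentwise,
so the bounded vectors $Q_{r,t}|x_t|$ increase with~$t$ to a
limit~$x_r^+\ge|x_r|$. Then $x^+$ and $x^+-x$ are non-negative elements
of $V(\bQ)$ with difference~$x$.

For b), observe that
\[
\|Q'_{r,t+1}x_{t+1}-Q'_{r,t}x_t\|\le\|Q_t'-Q_t\|\,\|x_{t+1}\|.
\]
Hence $x_r'=\lim_tQ'_{r,t}x_t$ defines an element of $V(\bQ')$, and
$\|x_r'-x_r\|\to0$. If $x'=0$ then $x_r\to0$, and so $x=0$ because
$\|x_r\|$ is non-decreasing. Thus $x\mapsto x'$ is a linear injection,
and the result follows by symmetry.
\end{proof}

For a self-map $f$ of $\{1,\ldots,m\}$, let $[f]$ be the matrix with
$[f]e_i=e_{f(i)}$. From now on $\bQ$ denotes the sequence
\[
Q_r=\eps_r[\la]+(1-\eps_r)[\lb].
\]

\begin{lemma}\label{lem:reduce}
If $\sum_r\delta_r<\infty$ then $d(\bn)+1=\dim V(\bQ)$.
\end{lemma}

\begin{proof}
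By~\eqref{eq:uv} we have $\widehat G_{r+1}=\widehat G_rB_r$, where $B_r$
is the invertible stochastic matrix with $B_re_i=e_{i+1}$ for $i<m$ and
\[
B_re_m=\frac{M_{r-1}}{L_r}e_k+\Bigl(1-\frac{M_{r-1}}{L_r}\Bigr)e_1,
\qquad
B_re_k=\frac{M_{r-1}}{M_r}e_k+\Bigl(1-\frac{M_{r-1}}{M_r}\Bigr)e_1.
\]
The map $x\mapsto x_0$ is injective on $V(\bB)$. Non-negative elements of
$V(\bB)$ have $\|x_r\|$ constant, and those for which the constant is~$1$
are sent onto $\bigcap_r\widehat G_r\oD=\Phi^{-1}(\bn)$. By
Lemma~\ref{lem:V}~a), $\dim V(\bB)=d(\bn)+1$.

Now \eqref{eq:LM} gives
\[
(1-\delta_{r-1})\,\eps_r=\frac{M_{r-1}}{L_r}
=(1-\delta_r)\frac{M_{r-1}}{M_r},
\]
so both $M_{r-1}/L_r$ and $M_{r-1}/M_r$ lie within
$\delta_{r-1}+\delta_r$ of~$\eps_r$. Let $B_r'$ be obtained from $B_r$ by
replacing both with~$\eps_r$. By Lemma~\ref{lem:V}~b),
$\dim V(\bB')=\dim V(\bB)$.

The last two columns of $B_r'$ coincide. Hence $B_r'=\Gamma_r\Pi$, where
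$\Gamma_r$ consists of the first $m$ columns of~$B_r'$, and
$\Pi\colon\R^k\to\R^m$ is given by $\Pi e_i=e_i$ for $i\le m$ and
$\Pi e_k=e_m$. Since $\Pi\,\Gamma_r=Q_r$, the maps
$(x_r)\mapsto(\Pi x_r)$ and $(y_r)\mapsto(\Gamma_ry_{r+1})$ are mutually
inverse isomorphisms between $V(\bB')$ and $V(\bQ)$.
\end{proof}

\section{The random version}
\label{sec:random}

We now choose one of $\la$ and $\lb$ at random at each step, instead of
averaging them. Let $\xi_0,\xi_1,\ldots$ be independent random letters
with $\Prob(\xi_r=\la)=\eps_r$ and $\Prob(\xi_r=\lb)=1-\eps_r$, and write
\[
F_{s,r}=\xi_s\circ\cdots\circ\xi_{r-1},\qquad
Y_s=\bigcap_{r>s}\operatorname{Im}F_{s,r}.
\]
The expectation of $[F_{s,r}]$ is $Q_{s,r}$. We regard $\xi_r$ as
carrying states at time $r+1$ to states at time~$r$, and refer to
$F_{t,r}(i)$, for $t=r,r-1,\ldots$, as the \emph{path} which starts from
$i$ at time~$r$.

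The images of the maps $F_{s,r}$ decrease with~$r$, so they equal $Y_s$
for all large~$r$. Therefore $\xi_s(Y_{s+1})=Y_s$, and $|Y_s|$ is
non-decreasing in~$s$. Since $Y_s$ depends only on
$\xi_s,\xi_{s+1},\ldots$, Kolmogorov's zero--one law provides a constant
$\nu=\nu(\bn)\in\{1,\ldots,m\}$ such that
\[
\lim_{s\to\infty}|Y_s|=\nu\quad\text{almost surely}.
\]
We discard the null set on which this fails. The next two lemmas compute
$\nu$ in two different ways.

\begin{lemma}\label{lem:rank}
$\dim V(\bQ)=\nu$.
\end{lemma}

\begin{proof}
The matrices $[\la]$ and $[\lb]$ differ in only one column, so each minor
of $Q_r$ is the expectation of the corresponding minor of~$[\xi_r]$. By
independence, the exterior power $\bigwedge^{\nu+1}Q_{s,r}$ is the
expectation of $\bigwedge^{\nu+1}[F_{s,r}]$. For fixed~$s$ the latter is
bounded, and vanishes for all large~$r$ because $|Y_s|\le\nu$. Hence
$\bigwedge^{\nu+1}Q_{s,r}\to0$ as $r\to\infty$.

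It follows that if $x^0,\ldots,x^\nu\in V(\bQ)$ then
$x_s^0\wedge\cdots\wedge x_s^\nu=0$ for every~$s$. The linear relations
between $x_s^0,\ldots,x_s^\nu$ thus form a non-zero subspace of
$\R^{\nu+1}$. These subspaces decrease with~$s$, so some non-trivial
relation holds for all~$s$. Therefore $\dim V(\bQ)\le\nu$.

For the opposite inequality, choose $s$ with
$\Prob(|Y_s|=\nu)\ge1-m^{-2}$, and let $r>s$. If $|Y_s|=\nu$, then
$|Y_r|=\nu$ and $F_{s,r}$ is injective on~$Y_r$. Since $Y_r$ and
$F_{s,r}$ are independent, there is a non-random set $Z_r$ of $\nu$
states on which $F_{s,r}$ is injective with probability at least
$1-m^{-2}$.

Consider the paths starting at time~$r$ from distinct states
$i,i'\in Z_r$. While they are apart, at most one of them is at the
state~$m$, which is the only state whose image is random. Up to their
first meeting, therefore, they have the same joint distribution as two
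paths driven by independent copies of~$(\xi_t)$. So two such independent
paths meet by time~$s$ with probability at most $m^{-2}$. The probability
that they agree at time $s$ is an inner product, and we obtain
\[
\langle Q_{s,r}e_i,\,Q_{s,r}e_{i'}\rangle\le m^{-2}.
\]
On the other hand $\langle x,x\rangle\ge m^{-1}$ for every probability
vector $x\in\R^m$. All eigenvalues of the Gram matrix of
$(Q_{s,r}e_i)_{i\in Z_r}$ are therefore at least
$m^{-1}-(m-1)m^{-2}=m^{-2}$.

Let $r\to\infty$ along a subsequence on which $Z_r$ is a fixed set~$Z$
and $Q_{t,r}$ converges for every~$t$. The limits
$x^i_t=\lim_rQ_{t,r}e_i$, for $i\in Z$, define $\nu$ elements of
$V(\bQ)$. Their terms with $t=s$ are linearly independent, by the
eigenvalue bound.
\end{proof}

\begin{lemma}\label{lem:series}
Let $1\le j\le k-2$. Then $\nu>j$ if and only if $T_j(\bn)<\infty$.
\end{lemma}

\begin{proof}
Call an interval of integers $[s,r)$ an \emph{occurrence} if
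$\xi_s\ldots\xi_{r-1}\in\cF_j$, so that $T_j(\bn)$ is the expected number
of occurrences. No occurrence contains another, and $F_{s,r}$ has rank at
most~$j$ if and only if $[s,r)$ contains an occurrence. Hence $\nu>j$ if
and only if there are almost surely only finitely many occurrences. This
is certainly the case if $T_j(\bn)<\infty$.

For the converse, we show first that each integer~$t$ lies in at most $m$
occurrences. Two distinct occurrences containing $t$ can be labelled
$[s,r)$ and $[s',r')$ with $s<s'\le t<r<r'$, and then
$\operatorname{Im}F_{t,r'}\subset\operatorname{Im}F_{t,r}$. If these
images were equal then $F_{s',r}$ and $F_{s',r'}$ would have the same
image, contradicting the minimality of $[s',r')$. So distinct occurrences
$[s,r)$ containing~$t$ give distinct values of
$|\operatorname{Im}F_{t,r}|\in\{1,\ldots,m\}$.

Now suppose that $\nu>j$, and choose $s$ so that $[s,\infty)$ contains an
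occurrence with probability at most~$1/2$. Let $\tau_0=s$, and let
$\tau_{i+1}$ be the least $r$ for which $[\tau_i,r)$ contains an
occurrence, or $\infty$ if there is none. The event $\tau_i=t$ depends
only on the letters before~$\xi_t$, so that
$\Prob(\tau_i<\infty)\le2^{-i}$ by induction. If $[s',r')$ is an
occurrence with $\tau_i\le s'<\tau_{i+1}$, then $\tau_{i+1}\le r'$, and
so the occurrence contains $\tau_{i+1}-1$. There are thus at most $m$
such occurrences, and none if $\tau_{i+1}=\infty$. At most $s$
occurrences start before~$s$, and we conclude that
$T_j(\bn)\le s+m\sum_{i\ge1}2^{-i}<\infty$.
\end{proof}

\begin{remark}
The tools used in Lemma~\ref{lem:rank} are classical. Backward
composition of random maps is the device of Propp and Wilson~\cite{PW},
and the relation between minors and non-intersecting paths is due to
Karlin and McGregor~\cite{KM}. The lemma is close in spirit to the
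decomposition--separation theorem of Blackwell, Cohn and Sonin for
non-homogeneous Markov chains~\cite{Sonin}. For homogeneous chains,
numbers like $\nu$ are studied by Grimmett and Holmes~\cite{GH}.
\end{remark}

\begin{remark}\label{rmk:position}
It will be convenient to say that the state $i$ at time~$t$ has
\emph{position} $t-m+i-1$, which is the index of the $i^{\text{th}}$
column of~$G_t$. Then $\xi_r$ leaves every position unchanged except~$r$,
the position of the state~$m$ at time $r+1$. It sends this position to
$r-1$ if $\xi_r=\la$, and to $r-m$ if $\xi_r=\lb$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}:\,\,
$d(\bn)\ge j\iff T_j(\bn)<\infty$}
\label{sec:main}

The last two sections fit together as follows.

\begin{lemma}\label{lem:dnu}
$d(\bn)+1=\nu(\bn)$ for every $\bn\in\N^\N$.
\end{lemma}

\begin{proof}
If $\sum\delta_r<\infty$, apply Lemmas~\ref{lem:reduce}
and~\ref{lem:rank}. Otherwise $d(\bn)=0$ by Lemma~\ref{lem:doeblin}, and
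$\sum\delta_r$ diverges along some class. For $r\ge m-1$, the number
$\delta_r=\eps_{r-m+1}\cdots\eps_r$ is the probability that
$\xi_{r-m+1}\ldots\xi_r=\la^m$. These events are independent as $r$ runs
through the class, so almost surely infinitely many of them occur. Since
$\la^m$ is constant, $\nu=1$.
\end{proof}

Lemmas~\ref{lem:series} and~\ref{lem:dnu} give the main theorem, the last
statement coming from the theorem of Boyland, de Carvalho and Hall.

\begin{theorem}\label{thm:main}
Let $\bn\in\N^\N$ and $1\le j\le k-2$. Then $d(\bn)\ge j$ if and only if
$T_j(\bn)<\infty$. In particular, $\cM(\bal)$ has a least element if and
only if $T_1(\Phi(\bal))=\infty$. \qed
\end{theorem}

The two largest values of $j$ give closed formulae. Part~a) below is the
regularity test~\eqref{eq:k3} when $k=3$, and part~b) is the regularity
test when $k=4$.

\begin{corollary}\label{cor:explicit}\mbox{}
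\begin{enumerate}[a)]
\item $d(\bn)=k-2\iff\sum_r\eps_r<\infty\iff\sum_r\theta_r<\infty$.
\item If $k\ge4$, then $d(\bn)\ge k-3$ if and only if
\[
\sum_{\substack{0\le r<t\\ t-r\not\equiv0,-1\bmod m}}
\eps_r\,\eps_t\prod_{r<s<t}(1-\eps_s)<\infty.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
a) Since $\lb$ is a permutation and $\la$ has rank $m-1=k-2$, we have
$\cF_{k-2}=\{\la\}$, which gives the first equivalence. For the second,
put $h_r=L_r/P_r$. Then $h_r=1$ for $-m\le r<0$, and by~\eqref{eq:LM}
\begin{equation}\label{eq:h}
h_r=h_{r-m}+(1-\delta_{r-1})\theta_rh_{r-1},\qquad
\theta_rh_{r-1}=\eps_rh_r\qquad(r\ge0).
\end{equation}
In particular $h_r\ge1$. If $\sum\theta_r<\infty$ then $(h_r)$ is
bounded, because $h_r\le\prod_{t\le r}(1+\theta_t)$. If
$\sum\eps_r<\infty$ then it is again bounded, because
$(1-\eps_r)h_r\le h_{r-m}$. In either case $\eps_r\asymp\theta_r$, and
both series converge.

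b) The map $\la$ has image $Z=\{2,\ldots,m\}$, and identifies only the
states $m-1$ and~$m$. The set $\lb^i(Z)$ omits only the state congruent
to $i+1$ modulo~$m$. Hence $\la\circ\lb^i$ maps $Z$ onto itself if
$i\equiv-1$ or $-2$, and onto a set of $m-2$ states otherwise. A word
therefore has rank at most $m-2$ if and only if it has a subword
$\la\lb^i\la$ with $i\not\equiv-1,-2$. These words make up $\cF_{k-3}$,
and the displayed sum is $T_{k-3}(\bn)$.
\end{proof}

There is also a simple formula whenever $\eps_r$ is summable along some
class.

\begin{corollary}\label{cor:classes}
Suppose that there are exactly $c\ge1$ classes along which $\sum\eps_r$
converges. Then $d(\bn)=c-1$.
\end{corollary}

\begin{proof}
Call these classes \emph{summable}. By the Borel--Cantelli lemmas there
is almost surely some $s$ such that $\xi_r=\lb$ for all $r\ge s$ in the
summable classes, while $\xi_r=\la$ infinitely often in each other class.
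Let $t\ge s$. By Remark~\ref{rmk:position}, a path whose position is in a
summable class remains in that class down to time~$t$. So $Y_t$ contains
the $c$ states whose positions lie in summable classes.

Choose $r$ so that $[t,r)$ is a union of $m$ consecutive intervals, each
containing a letter~$\la$ in every non-summable class. A path from
time~$r$ to time~$t$ which avoided the summable classes would change
class in each of these intervals. Every change lowers the class by one,
so the path would visit all of the classes, a contradiction. Hence
$|Y_t|=c$, and $\nu=c$.
\end{proof}

\begin{example}
An exceptional itinerary need not have any summable class. Let $k=4$,
take $n_r=0$ for $r$ even, and for $r$ odd choose $n_r$ inductively so
large that $\eps_r\le2^{-r}$. For even $r\ge2$, \eqref{eq:delta} gives
$1-\eps_r\le\delta_r\le\eps_{r-1}$. Thus $\sum\eps_r$ diverges along
every class modulo~$3$, and almost surely the letters $\xi_r$ eventually
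alternate. An alternating word has no subword in
$\cF_1=\{\la\lb^{3i}\la:i\ge0\}$, so $\nu=2$ and $d(\bn)=1$.
\end{example}

\section{Growth of itineraries}
\label{sec:growth}

We next turn the test into conditions on the size of the entries~$n_r$.
The idea of part~a) is that $\nu$ paths can only stay apart if each of
the $\nu$ gaps between them is unlikely to close.

\begin{theorem}\label{thm:growth}
Let $\bn\in\N^\N$.
\begin{enumerate}[a)]
\item If $1\le j\le k-2$ and
$\sum_r(1+n_r+\cdots+n_{r+k-2})^{-1/(j+1)}=\infty$, then $d(\bn)<j$.
\item If $\theta_{r+1}\asymp\theta_r$, then $d(\bn)=0$ or $d(\bn)=k-2$
according as $\sum_r(n_r+1)^{-1/(k-1)}$ diverges or converges.
\item If $n_r=\lfloor r^p\rfloor$, then $d(\bn)=0$ for $0<p\le k-1$, and
$d(\bn)=k-2$ for $p>k-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Suppose that $d(\bn)\ge j$, so that $\nu\ge j+1\ge2$. It is enough to
show that $\sum_r(1+n_r+\cdots+n_{r+m-1})^{-1/\nu}$ converges.

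Let $r\ge m$, and let $Z$ be a set of $\nu$ states with $m\in Z$. Write
$t_1<\cdots<t_\nu=r$ for their positions at time $r+1$, and $t_0=r-m$. By
Remark~\ref{rmk:position}, each of the following $\nu$ events prevents
$F_{r-m+1,r+1}$ from being injective on~$Z$.
\begin{itemize}
\item For $2\le i\le\nu$, the event that $\xi_t=\la$ whenever
$t_{i-1}<t\le t_i$. This merges the paths from $t_i$ and $t_{i-1}$, and
has probability $L_{t_{i-1}}/L_{t_i}$.
\item The event that $\xi_r=\lb$, and $\xi_t=\la$ whenever
$t_0<t\le t_1$. This brings the paths from $t_\nu$ and $t_1$ to
position~$t_0$, and has probability $(1-\eps_r)L_{t_0}/L_{t_1}$.
\end{itemize}
The product of these probabilities is $(1-\eps_r)\delta_r$, which is at
least $(1-\eps_r)^2/(n_r+1)$ by~\eqref{eq:delta}. Since $\nu\ge2$, one of
them is at least $(1-\eps_r)(n_r+1)^{-1/\nu}$.

Let $E_r$ be the event that $|Y_{r+1}|=\nu$, $m\in Y_{r+1}$, and
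$\xi_r=\lb$. Conditioning on $Y_{r+1}$, which is independent of
$\xi_0,\ldots,\xi_r$, we obtain
\[
\Prob(E_r)\,(n_r+1)^{-1/\nu}\le
\Prob\bigl(|Y_{r-m+1}|<\nu=|Y_{r+1}|\bigr).
\]
Since $|Y_r|$ is non-decreasing, the event on the right happens for at
most $m$ values of~$r$. Hence $\sum_r\Prob(E_r)(n_r+1)^{-1/\nu}<\infty$.

If $|Y_r|=\nu$ then one of $E_r,\ldots,E_{r+m-1}$ occurs. For otherwise
$\xi_t$ agrees with $\la$ on $Y_{t+1}$ for each $r\le t<r+m$, and
$Y_r=\la^m(Y_{r+m})$ is a single state. For all large~$r$ we have
$\Prob(|Y_r|=\nu)\ge1/2$, and so
\[
\tfrac12(1+n_r+\cdots+n_{r+m-1})^{-1/\nu}\le
\sum_{t=r}^{r+m-1}\Prob(E_t)\,(n_t+1)^{-1/\nu}.
\]
Summing over $r$ gives the result.

\medskip

b) Since $\theta_{r-m+1}\cdots\theta_r=1/(n_r+1)$, the hypothesis gives
$\theta_r\asymp(n_r+1)^{-1/m}$. The convergent case follows from
Corollary~\ref{cor:explicit}~a). Suppose then that $\sum\theta_r=\infty$,
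and assume for a contradiction that $d(\bn)\ge1$. By
Lemma~\ref{lem:doeblin}, the numbers $\theta_r'=(1-\delta_{r-1})\theta_r$
satisfy $\theta_r'\asymp\theta_r$.

We claim that $h_r\asymp h_{r-1}$ in~\eqref{eq:h}. Divide $\N$ into
consecutive intervals $I_0,I_1,\ldots$, each as short as possible subject
to having length divisible by~$m$ and $\sum_{r\in I_\ell}\theta_r'\ge1$.
The $\theta_r'$ are bounded and consecutive ones are comparable. There
are therefore constants $C$ and $0<c\le1$ such that each of these sums is
at most~$C$, and each class contributes at least $c$ to it. Let
$h(\ell,i)$ be the value of $h_r$ at the last index~$r$ of class~$i$
before $I_\ell$, and put $H_\ell=\max_ih(\ell,i)$. Since $h_r$ increases
along each class, \eqref{eq:h} gives
\[
h(\ell+1,i)\ge h(\ell,i)+c\,h(\ell,i-1),\qquad H_{\ell+1}\le e^CH_\ell.
\]
Hence $h(\ell+m,i)\ge c^mH_\ell$ for every~$i$. For $r\in I_{\ell+m}$,
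both $h_r$ and $h_{r-1}$ thus lie between $c^mH_\ell$ and
$e^{(m+1)C}H_\ell$, which proves the claim.

It follows that $\eps_r\asymp\theta_r$. So $\sum\eps_r=\infty$, and
$\eps_{r+1}\le C'\eps_r$ for some constant $C'\ge1$. Let $r_1<r_2<\cdots$
be the indices, almost surely infinite in number, at which $\xi_r=\la$.
Given $r_1,\ldots,r_i$, the probability that $r_{i+1}=t$ is
$g_t=\eps_t\prod_{r_i<s<t}(1-\eps_s)$, and $g_{t+1}\le C'g_t$ for
$t>r_i$. The conditional probability that $r_{i+1}-r_i\equiv1\bmod m$ is
therefore at least $1/(mC'^{\,m})$. Consequently there are almost surely
infinitely many runs of $m-1$ successive differences congruent to~$1$.
Because $\lb^m$ is the identity, each run gives a subword which acts as
the constant map~$\la^m$. Thus $\nu=1$, a contradiction.

\medskip

c) For $p\le2$, apply a) with $j=1$. For $p>2$ we have
$\log(n_t+1)=p\log t+O(t^{-2})$, so the second differences of
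$\log(n_t+1)$ are $O(t^{-2})$. Setting $n_t=0$ for $t<0$, the quantity
\[
\log(\theta_r/\theta_{r+1})=\log P_{r+1}-2\log P_r+\log P_{r-1}
\]
is the sum of these second differences over the $t\le r$ in the class
of~$r$. It is therefore bounded, and b) applies.
\end{proof}

\begin{remark}
The case $j=1$ of a) shows that every itinerary with
$n_r=O((r\log r)^2)$ is regular, however many of its entries are zero. In
particular the positivity assumption in~\cite[Theorem~27~a)]{lex} is not
needed.
\end{remark}

\section{The exceptional set}
\label{sec:dimension}

We prove the upper and lower bounds of Theorem~\ref{thm:dimension}
separately. Note that $k-1-1/k=m-1+m/k$. We write $\cH^s$ for Hausdorff
measure and $\cH^s_\infty$ for Hausdorff content; they have the same null
sets.

\begin{lemma}\label{lem:upper}
The set of exceptional vectors has Hausdorff dimension at most $m-1+m/k$.
\end{lemma}

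\begin{proof}
Fix $\tau$ with $m/k<\tau<1$, and normalise $m$-dimensional volume so
that $\vol\oD=1$. The letter $C$ denotes constants which depend only
on~$k$. By John's ellipsoid theorem, an $m$-simplex $D\subset\oD$ lies in
a rectangular box with sides $C\ge\ell_1\ge\cdots\ge\ell_m$, where
$\ell_1\cdots\ell_m\le C\vol D$. Covering the box by cubes of side
$\ell_m$ gives
\begin{equation}\label{eq:content}
\cH^{m-1+\tau}_\infty(D)\le C\,\ell_1\cdots\ell_{m-1}\,\ell_m^\tau
\le C(\vol D)^\tau.
\end{equation}

Put $q=\tau k/m>1$, and choose $0<\eta\le1/2$ so small that
$\Theta=\sum_{N\ge1}\min(\eta,1/N)^q<1$. Let $X_R$ be the set of $\bal$
whose itinerary has $\delta_t\le\eta$ for all $t\ge R$. By
Lemma~\ref{lem:doeblin}, every exceptional vector lies in some~$X_R$.

Let $\bal\in X_R$ and $r\ge R$. We have
$L_{r-m+1}\cdots L_r=(\delta_0\cdots\delta_r)^{-1}$, and hence
$M_r\ge L_r/2\ge(\delta_0\cdots\delta_r)^{-1/m}/2$. Therefore
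\[
\vol D_{r+1}=|\det\widehat G_{r+1}|=\frac1{L_{r-m+1}\cdots L_r\,M_r}
\le2(\delta_0\cdots\delta_r)^{k/m}.
\]
The simplex $D_{r+1}$ contains $\bal$ and depends only on
$n_0,\ldots,n_r$. Moreover $\delta_t\le1/(n_t+1)$ for all~$t$
by~\eqref{eq:delta}. Summing~\eqref{eq:content} over the words
$n_0\ldots n_r$ which arise from points of~$X_R$ gives
\[
\cH^{m-1+\tau}_\infty(X_R)\le
C\Bigl(\sum_{N\ge1}N^{-q}\Bigr)^R\,\Theta^{\,r+1-R}.
\]
This tends to zero as $r\to\infty$, as required.
\end{proof}

For the lower bound we prescribe the sizes of the remainders in the
continued fraction algorithm. Given $\bal\in\Delta$ with itinerary~$\bn$,
define $y_r$ for $r\ge-m$ by $y_{i-k}=\alpha_i+\cdots+\alpha_k$ for
$1\le i\le k$, and
\begin{equation}\label{eq:y}
y_{r+1}=(n_r+1)y_r-z_r,\qquad\text{where }z_r=y_{r-m}-y_{r-m+1}
\qquad(r\ge0).
\end{equation}
Thus $y_{-m}=1$, and $y_{-m+1},\ldots,y_0$ are affine coordinates
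on~$\Delta$. By~\eqref{eq:inverse} and induction,
\begin{equation}\label{eq:remainders}
G_r^{-1}\bal=(y_{r-m}-y_{r-m+1},\,\ldots,\,y_{r-1}-y_r,\;y_r).
\end{equation}
In particular $n_r=\lfloor z_r/y_r\rfloor$. Equivalently, $n_r+1$ is the
unique integer $N$ with $0<Ny_r-z_r\le y_r$.

Fix $1\le j\le k-2$, a number $p$ with $j+1<p\le j+2$, and a set $J$ of
$j+1$ classes. For $r\ge-m$ define
\[
\gamma_r=\begin{cases}
\frac1{100}(r+k)^{-p/(j+1)}&\text{if the class of $r$ is in $J$},\\[2pt]
\frac1{100}&\text{otherwise},
\end{cases}
\]
and let $\beta_{-m}=1$ and $\beta_{r+1}=\gamma_r\beta_r$. The ratios
$\kappa_r=\beta_{r-m}/\beta_r$ satisfy $\kappa_r\ge10^4$ and
$\kappa_r\asymp(r+1)^p$. Set
\[
X=\{\bal\in\Delta\,:\,\beta_r\le y_r\le2\beta_r\text{ for all }r\ge-m\}.
\]
Whenever $y_{r-m}$ and $y_{r-m+1}$ obey these bounds we have
\begin{equation}\label{eq:z}
0.98\,\beta_{r-m}\le(1-2\gamma_{r-m})\,y_{r-m}\le z_r\le2\beta_{r-m}.
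\end{equation}

\begin{lemma}\label{lem:X}
The itinerary of every $\bal\in X$ satisfies $0<n_r=O(r^p)$ and
$d(\bn)=j$.
\end{lemma}

\begin{proof}
By~\eqref{eq:z} we have $1\le n_r\le2\kappa_r$. Since $p\le j+2$,
Theorem~\ref{thm:growth}~a) gives $d(\bn)\le j$ if $j<k-2$, and this
inequality is automatic if $j=k-2$.

Put $\omega_r=L_ry_r$. The $m^{\text{th}}$ column of $G_{r+1}$ has
norm~$L_r$, so \eqref{eq:remainders} gives
$1=\|\bal\|\ge L_r(y_r-y_{r+1})\ge\omega_r/2$. Next,
$\delta_{r-1}\le1/2$ by~\eqref{eq:delta}, so that
$M_{r-1}\ge\eps_rL_r/2$. Using \eqref{eq:LM} and~\eqref{eq:z},
\[
(1-\eps_r/2)\,\omega_r\ge(n_r+1)L_{r-m}\,y_r\ge L_{r-m}\,z_r
\ge(1-2\gamma_{r-m})\,\omega_{r-m}.
\]
Multiply these inequalities along a class in~$J$. Since $\sum\gamma_r$
converges along the class and $\omega_r\le2$, the product
$\prod(1-\eps_r/2)$ is positive, and $\sum\eps_r$ converges along the
class. Corollary~\ref{cor:classes} gives $d(\bn)\ge j$.
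\end{proof}

\begin{lemma}\label{lem:lower}
$X$ has Hausdorff dimension at least $m-1+m/k$.
\end{lemma}

\begin{proof}
Fix $y_r\in[\beta_r,2\beta_r]$ for $-m<r<0$, and let $y_0$ vary in
$[\beta_0,2\beta_0]$. This describes a segment in~$\Delta$, and we show
first that $X$ meets it in a set of dimension at least~$m/k$.

Say that a closed interval $I\subset[\beta_0,2\beta_0]$ has
\emph{level}~$r$ if $n_0,\ldots,n_{r-1}$ are constant on~$I$, if
$\beta_t\le y_t\le2\beta_t$ on $I$ for all $t\le r$, and if $y_r$ maps
$I$ onto $[\beta_r,2\beta_r]$. The whole interval has level~$0$. On an
interval $I$ of level~$r$, each $y_t$ with $t\le r$ is an affine function
of~$y_0$. By~\eqref{eq:y} the slopes $\chi_t$ satisfy $\chi_t=0$ for
$t<0$, $\chi_0=1$, and
\[
\chi_{t+1}=(n_t+1)\chi_t+\chi_{t-m+1}-\chi_{t-m}\qquad(0\le t<r).
\]
By induction they are non-decreasing, and
$\chi_{t+1}\le(n_t+2)\chi_t\le3\kappa_t\chi_t$. Hence $y_r$ is increasing
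and $z_r$ is non-increasing on~$I$, and
\[
|I|=\beta_r/\chi_r\ge\lambda_r:=
\frac{\beta_r}{3^r\kappa_0\cdots\kappa_{r-1}}.
\]

Let $z$ be the value of $z_r$ at the left endpoint of~$I$, and let $N$ be
an integer with $z/(2\beta_r)+1\le N\le z/\beta_r$. The affine function
$Ny_r-z_r$ is at most $0$ at the left endpoint of~$I$, and at least
$2\beta_r$ at the right endpoint. It therefore maps some subinterval onto
$[\beta_{r+1},2\beta_{r+1}]$. On this subinterval $0<Ny_r-z_r\le y_r$, so
that $n_r=N-1$, and the subinterval has level $r+1$. Different values of
$N$ give disjoint subintervals, and by~\eqref{eq:z} there are at least
$0.49\kappa_r-2\ge\kappa_r/3$ of them.

Iterating this construction produces a Cantor set contained in~$X$. Let
$\mu$ be the probability measure on it which divides the mass of each
interval equally between its subintervals. Each level~$r$ interval of the
construction has mass at most $\mu_r=3^r/(\kappa_0\cdots\kappa_{r-1})$.
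Now
\[
\kappa_0\cdots\kappa_{r-1}=
\frac{\beta_{-m}\cdots\beta_{-1}}{\beta_{r-m}\cdots\beta_{r-1}},
\]
while $\log(1/\beta_r)\asymp r\log r$ and $\log(1/\gamma_r)=O(\log r)$ as
$r\to\infty$. It follows that $\mu_r=\beta_r^{m+o(1)}$ and
$\lambda_{r+1}=\beta_r^{k+o(1)}$. An interval $U$ with
$\lambda_{r+1}\le|U|<\lambda_r$ meets at most two level~$r$ intervals of
the construction. So for each $\tau<m/k$ we have
$\mu(U)\le2\mu_r\le|U|^\tau$ once $U$ is short enough. By the mass
distribution principle, the Cantor set has positive $\cH^\tau$-measure.

Finally we use the slicing inequality \cite[Theorem~7.7]{Mattila}: if
$f\colon X\to\R^{m-1}$ is Lipschitz and $0<\tau<1$, then there is a
constant $C$ with
\[
\int^*_{\R^{m-1}}\cH^\tau\bigl(f^{-1}(w)\bigr)\,dw\le
C\,\cH^{m-1+\tau}(X).
\]
Take $f=(y_{-m+1},\ldots,y_{-1})$. For $0<\tau<m/k$, we have shown that
the integrand is infinite throughout a box of positive volume. Hence
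$\cH^{m-1+\tau}(X)=\infty$.
\end{proof}

Since the condition $n_r=O(r^p)$ becomes weaker as $p$ increases, there
was no loss in taking $p\le j+2$. Lemmas~\ref{lem:upper}, \ref{lem:X}
and~\ref{lem:lower} therefore give our last result.

\begin{theorem}\label{thm:dimension}
The set of exceptional $\bal\in\Delta$ has Hausdorff dimension $k-1-1/k$.
For every $1\le j\le k-2$ and $p>j+1$, the same is true of the set of
$\bal$ whose itinerary satisfies $d(\bn)=j$ and $0<n_r=O(r^p)$. \qed
\end{theorem}

\end{document}
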